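\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mom}[1]{\big[\!\big[#1\big]\!\big]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Sharp convergence of discrete fractional Gaussian fields on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Sobolev spaces in which the discrete Dirichlet fractional Gaussian fields on the Sierpinski gasket converge. In each of these spaces, and in the uniform norm, we find the exact order of the Wasserstein distance to the limit. For the log-correlated field, we prove convergence of the discrete multiplicative chaos below a sharp threshold and obtain the leading order of the maximum.
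\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Delta$ be the Dirichlet Laplacian on the Sierpinski gasket $K$, and put
\[
d_h=\frac{\ln 3}{\ln 2},\qquad d_w=\frac{\ln 5}{\ln 2},\qquad \theta=\frac{d_h}{d_w}\approx 0.68 .
\]
The fractional Gaussian field (FGF) with parameter $s\ge0$ is $X_s=(-\Delta)^{-s}W$, where $W$ is a white noise. Baudoin and Chen \cite{BC} introduced its discrete version $X_s^m$ on the $m$-th gasket graph. They proved that the step function $\bar X_s^m$ associated with $X_s^m$ converges in law to $X_s$ in the Sobolev space $H^\sigma(K)$ when $\sigma<-2\theta$ \cite[Theorem 4.7]{BC}. This condition does not depend on $s$, and the proof gives no rate.

Our first aim is to bring that theorem to its optimal form. We show in Theorem \ref{thm:sobolev} that convergence in $H^\sigma(K)$ holds \emph{if and only if}
\[
\sigma<\min(2s-\theta,\theta).
\]
Throughout this range, the quadratic Wasserstein distance satisfies the two-sided estimate
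\begin{equation}\label{eq:intro}
\W_{H^\sigma}(\bar X_s^m,X_s)^2\asymp 5^{-m\min(\beta,b)},\qquad \beta=2s-\theta-\sigma,\qquad
b=\begin{cases}\min(1-\sigma,2),& s\ne 2/3,\\ \min(1-\sigma,4),& s=2/3,\end{cases}
\end{equation}
with an additional factor $m$ when $\beta=b$. At the exceptional value $s=2/3$, the leading errors in the eigenvalues and in the eigenfunctions cancel.

Our second aim is to obtain convergence statements that Sobolev norms do not detect. These depend on the position of $s$ relative to $\theta/2$.
\begin{itemize}
\item $s>\theta/2$: The fields converge uniformly, and we find the exact order of the Wasserstein distance for the uniform norm. The piecewise harmonic interpolations converge in every H\"older space below the regularity of $X_s$ (Theorem \ref{thm:uniform}).
\item $s=\theta/2$: The discrete multiplicative chaos with parameter $\gamma$ converges to the chaos of $X_s$ for $\gamma<\gamma_c$ and vanishes for $\gamma>\gamma_c$, where $\gamma_c$ is expressed through the eigenvalues of $\Delta$. Moreover, $m^{-1}\max X_s^m$ converges to a constant which we identify (Theorem \ref{thm:log}).
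\end{itemize}

Upper bounds for the modulus of continuity of FGFs on $K$ were given in \cite{BL,BC}, and the study of the maximum was proposed in \cite{BC}. Alonso Ruiz and Kopfer \cite{AK} recently constructed the continuum chaos on $K$, for a range of $\gamma$ that they describe as non-optimal. The step function lift comes from \cite{CvG}. On Euclidean lattices, scaling limits in Besov, Sobolev and H\"older spaces are proved in \cite{DS}. On the torus, discrete and continuous fields and their chaos measures are compared through Fourier series in \cite{DHKS}. Rates for resolvents and heat kernels on gasket graphs appear in \cite{PS,Oishi}. Our main tool is a coupling built on spectral decimation \cite{FS}. The effect of decimation on norms was computed by Oberlin, Street and Strichartz \cite{OSS}, and its effect on cell averages was studied by Ravier and Strichartz \cite{RS}. We rederive the two identities that we need.

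The plan is as follows. Section 2 recalls the setting and constructs the coupling. Section 3 gives the exact modulus of continuity of $X_s$. Section 4 contains the convergence theorems in Sobolev, uniform and H\"older norms, and Section 5 treats the log-correlated field.

\section{The discrete and continuous FGFs and their coupling}

The constants $c,C>0$ may depend on fixed parameters such as $s$ and $\sigma$, but not on levels, points or eigenvalue indices. We write $\asymp$ for two-sided bounds with such constants. For a random variable $Z$ we put $\mom{Z}=(\EE Z^2)^{1/2}$.

\subsection{Laplacians on the gasket and on its graphs}

We use the normalizations of \cite{BC}. The facts in this subsection can be found in \cite{Barlow,FS,Kigami,Str}.

Let $V_0=\{p_1,p_2,p_3\}$ be the vertex set of a unit equilateral triangle, let $\mathfrak f_i(z)=(z+p_i)/2$, and let $d$ be the Euclidean distance on $K=\bigcup_i\mathfrak f_i(K)$. For a word $w\in\{1,2,3\}^n$ put $\mathfrak f_w=\mathfrak f_{w_1}\circ\dots\circ\mathfrak f_{w_n}$. The set $\mathfrak f_w(K)$ is an \emph{$n$-cell}, with vertices $\mathfrak f_w(V_0)$ and Hausdorff measure $\mu(\mathfrak f_w(K))=3^{-n}$. We denote by $o_n(f)$ the largest oscillation of a function $f$ on an $n$-cell.

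The vertices and sides of the $m$-cells form a graph $G_m$ with vertex set $V_m$. Let $a_m=3^{m+1}/2$ and $\mu_m=a_m^{-1}\sum_{p\in V_m}\delta_p$. The space $\ell_0(V_m)\subset L^2(\mu_m)$ of functions vanishing on $V_0$ has dimension $N_m=a_m-3/2$. With $r=3/5=5^{\theta-1}$, set
\[
\Delta_mu(p)=5^m\sum_{q\sim p}(u(q)-u(p))\quad(p\notin V_0),\qquad
\E_m(u)=\tfrac23\,r^{-m}\sum_{\text{edges }pq}(u(p)-u(q))^2 .
\]
Then $\E_m(u)=\langle-\Delta_mu,u\rangle_{L^2(\mu_m)}$ on $\ell_0(V_m)$. Let $\E=\lim\E_m$, let $\F\subset C(K)$ be the space of functions of finite energy, and let $\F_0$ consist of those vanishing on $V_0$. The generator of $(\E,\F_0)$ on $L^2=L^2(K,\mu)$ is $\Delta$. For $v\in\F$,
\begin{equation}\label{eq:energy}
\E(v)=r^{-n}\sum_{|w|=n}\E(v\circ\mathfrak f_w),\qquad o_n(v)\le Cr^{n/2}\E(v)^{1/2}.
\end{equation}
A function $u$ on $V_n$ has a unique extension $\Har_nu$ that is harmonic in each $n$-cell. It obeys the maximum principle in each of these cells. For $v\in\F$, $l\ge n$ and $f$ in the domain of $\Delta$,
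\begin{equation}\label{eq:harm}
\E(\Har_nu,v)=\E_n(u,v),\quad o_l(\Har_nu)\le r^{l-n}o_n(\Har_nu),\quad
\|f-\Har_nf\|_\infty\le C5^{-n}\|\Delta f\|_\infty .
\end{equation}

Let $(\Phi_j)_{j\ge1}$ be an orthonormal eigenbasis of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. One has $\lambda_j\asymp j^{1/\theta}$. Hence, for fixed $a\in\mathbb R$ and $\varepsilon>0$, and for large $m$,
\begin{equation}\label{eq:weyl}
\sum_{\lambda_j\le\varepsilon5^m}\lambda_j^{a-\theta}\asymp\Sigma_m(a):=\sum_{k=0}^m5^{ka},
\qquad \sum_{\lambda_j>5^m}\lambda_j^{a-\theta}\asymp5^{ma}\quad\text{if }a<0 .
\end{equation}
The Dirichlet heat kernel is continuous and satisfies
\begin{equation}\label{eq:heat}
p_t(x,y)\le Ct^{-\theta}\exp\Big(-c\big(d(x,y)^{d_w}/t\big)^{1/(d_w-1)}\Big).
\end{equation}

\subsection{Fractional Gaussian fields and Sobolev spaces}

For $\sigma\in\mathbb R$, the space $H^\sigma=H^\sigma(K)$ consists of the series $f=\sum f_j\Phi_j$ with $\|f\|_{H^\sigma}^2=\sum\lambda_j^\sigma f_j^2<\infty$. Thus $H^0=L^2$, $H^1=\F_0$, and $H^2$ is the domain of $\Delta$. H\"older's inequality gives the interpolation inequality $\|f\|_{H^{t\sigma+(1-t)\sigma'}}\le\|f\|_{H^\sigma}^t\|f\|_{H^{\sigma'}}^{1-t}$ for $0\le t\le1$.

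Let $(\phi_j^m)_{j\le N_m}$ be an orthonormal eigenbasis of $-\Delta_m$ on $\ell_0(V_m)$, with eigenvalues $\lambda_j^m$. Let $(W_j)$ be independent standard normal variables. The fields of \cite{BC} are realized by
\begin{equation}\label{eq:fields}
X_s=\sum_{j\ge1}\lambda_j^{-s}W_j\Phi_j,\qquad X_s^m=\sum_{j\le N_m}(\lambda_j^m)^{-s}W_j\phi_j^m .
\end{equation}
Their laws do not depend on the choice of bases.

The Voronoi cell $C_p^m$ of $p\in V_m$ is the union of the $(m+1)$-cells containing $p$. Two Voronoi cells can only meet at the midpoint of an edge of $G_m$. Let $J_mu$ be the function equal to $u(p)$ on $C_p^m$, where at each midpoint we choose either of the two values. Since $\mu(C_p^m)=1/a_m$ for $p\notin V_0$, the map $J_m:\ell_0(V_m)\to L^2$ is an isometry. The lifted field of \cite[Definition 4.6]{BC} is $\bar X_s^m=J_mX_s^m$.

For random elements $Y,Z$ of a normed space $\mathcal B$, the Wasserstein distance $\W_{\mathcal B}(Y,Z)$ is the infimum of $\mom{\|Y'-Z'\|_{\mathcal B}}$ over all couplings $(Y',Z')$ of their laws.

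\subsection{Spectral decimation}

For $0\le z\le6$ let $\psi(z)$ be the smaller root $y$ of $y(5-y)=z$, and let
\[
\Lambda(z)=\lim_{k\to\infty}5^k\psi^{\circ k}(z)=z\prod_{k\ge1}\big(1-\psi^{\circ k}(z)/5\big)^{-1}.
\]
This function is continuous and strictly increasing, with $\Lambda(z)\ge z$ and $\Lambda\circ\psi=\Lambda/5$. Put $D_n=-5^{-n}\Delta_n$. The spectral decimation theorem (\cite{FS}, \cite[Sections 3.2--3.3]{Str}) states the following.
\begin{itemize}
\item[(D1)] If $z\notin\{2,5,6\}$, restriction to $V_n$ maps $\ker(D_{n+1}-z)$ bijectively onto $\ker(D_n-z(5-z))$. If the values at the vertices of an $n$-cell are $u_1,u_2,u_3$, the value at the midpoint opposite to the third vertex is
$\frac{(4-z)(u_1+u_2)+2u_3}{(2-z)(5-z)}$.
\item[(D2)] Extending an eigenfunction of $D_n$ with eigenvalue $z<6$ repeatedly, with eigenvalues $\psi^{\circ k}(z)$, produces an eigenfunction of $-\Delta$ with eigenvalue $5^n\Lambda(z)$. Every eigenfunction of $-\Delta$ arises in this way for all large $n$.
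\end{itemize}
For $0\le\xi\le1$ define $F(\xi)=\Lambda^{-1}(\xi)\le\xi$ and $z_k=F(5^{-k}\xi)$, so that $F(\xi)=\xi\prod_{k\ge1}(1-z_k/5)$. Define also
\[
A(\xi)=\Big(1-\frac{z_1}2\Big)\prod_{k\ge1}\frac{1-z_k/6}{1-z_k/2},\qquad
B(\xi)=\prod_{k\ge1}\frac{(1-z_k/6)(1-2z_k/5)}{(1-z_k/2)(1-z_k/5)} .
\]

\begin{lem}\label{lem:dec}
Let $0<\lambda\le5^m$ and $\xi=5^{-m}\lambda$. Restriction to $V_m$ maps $\ker(-\Delta-\lambda)$ bijectively onto $\ker(D_m-F(\xi))$. For $u\in\ker(-\Delta-\lambda)$ and $p\in V_m\setminus V_0$,
\[
\|u\|_{L^2}^2=B(\xi)\|u\|_{L^2(\mu_m)}^2,\qquad a_m\int_{C_p^m}u\,d\mu=A(\xi)u(p).
\]
\end{lem}

\begin{proof}
Surjectivity follows from (D2). If $u\ne0$, then (D2) also shows that $u|_{V_{m+k}}$ is a nonzero element of $\ker(D_{m+k}-z_k)$ for large $k$. Since all $z_k\le1$, (D1) extends this to every $k\ge0$. This proves the first assertion.

Consider the step from $V_n$ to $V_{n+1}$, where $n=m+k-1$ and $z=z_k$, $k\ge1$. In each $n$-cell, the map from vertex values to opposite midpoint values multiplies constant vectors by $2/(2-z)$ and vectors of sum zero by $-1/(5-z)$. Let $S_n=\sum_{V_n}u^2$. Summed over all $n$-cells, the squared Euclidean norms of the vectors of vertex values add up to $2S_n$. Those of their components of sum zero add up to $\frac13\sum_{\rm edges}(u(p)-u(q))^2=\frac13z(5-z)S_n$. Therefore
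\[
\frac{S_{n+1}}{S_n}=1+\frac{4}{(2-z)^2}\Big(2-\frac{z(5-z)}3\Big)+\frac{z}{3(5-z)}=\frac{(6-z)(5-2z)}{(2-z)(5-z)} .
\]
Dividing by $a_{n+1}/a_n=3$ and multiplying over $k$ gives the norm identity.

Call the mean of $u$ over the three vertices of a cell its vertex mean. In the same step, the average of the vertex means of the three subcells is the vertex mean of the cell times $\frac13(1+\frac4{2-z})=\frac{1-z/6}{1-z/2}$. So the $\mu$-mean of $u$ on an $(m+1)$-cell is its vertex mean times $\prod_{k\ge2}\frac{1-z_k/6}{1-z_k/2}$. By the eigenvalue equation at $p$ in $G_{m+1}$, the vertex means of the two cells forming $C_p^m$ have average $\frac16(2+4-z_1)u(p)$. This gives the second identity.
\end{proof}

The discretization error will be governed by the function
\[
\kappa_s(\xi)=\Big(\frac{\xi}{F(\xi)}\Big)^s\frac{A(\xi)}{\sqrt{B(\xi)}} .
\]
Put $\nu=1$ if $s\ne2/3$, and $\nu=2$ if $s=2/3$.

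\begin{lem}\label{lem:kappa}
On $(0,1]$ one has $F(\xi)/\xi=1+O(\xi)$, $B(\xi)=1+O(\xi)$ and
\[
\ln\kappa_s(\xi)^2=\frac{3s-2}{30}\,\xi+\frac{45s-107}{54000}\,\xi^2+O(\xi^3).
\]
In particular $|\kappa_s(\xi)-1|\le C\xi^\nu$, and there is $\varepsilon\in(0,1]$ such that
\begin{equation}\label{eq:kappalow}
|\kappa_s(\xi)-1|\ge c\,\xi^\nu\quad\text{and}\quad 1-\kappa_0(\xi)^2\ge c\,\xi\qquad\text{for }\xi\le\varepsilon .
\end{equation}
\end{lem}

\begin{proof}
The first two statements follow from $z_k\le5^{-k}\xi$. Inserting $z_k=5^{-k}\xi+O(25^{-k}\xi^2)$ in the product for $F$ gives $F(\xi)=\xi-\xi^2/20+O(\xi^3)$. Up to $O(\xi^3)$ we thus have
\[
z_1=\frac\xi5-\frac{\xi^2}{500},\qquad\sum_{k\ge1}z_k=\frac\xi4-\frac{\xi^2}{480},\qquad\sum_{k\ge1}z_k^2=\frac{\xi^2}{24}.
\]
It remains to substitute these in
\begin{align*}
\ln\kappa_s^2&=2\ln\Big(1-\frac{z_1}2\Big)+\sum_{k\ge1}\ln\frac{(1-z_k/6)(1-z_k/5)^{1-2s}}{(1-z_k/2)(1-2z_k/5)}\\
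&=-z_1-\frac{z_1^2}4+\Big(\frac8{15}+\frac{2s}5\Big)\sum_{k\ge1}z_k+\Big(\frac{77}{450}+\frac s{25}\Big)\sum_{k\ge1}z_k^2+O(\xi^3).
\end{align*}
At $s=2/3$ the coefficient of $\xi^2$ is $-77/54000\ne0$.
\end{proof}

\subsection{The coupling}

Let $n_m$ be the number of indices $j$ with $\lambda_j\le5^m$, and write $\xi_j=5^{-m}\lambda_j$. Set
\begin{equation}\label{eq:basis}
\phi_j^m=\sqrt{B(\xi_j)}\;\Phi_j|_{V_m},\qquad\lambda_j^m=5^mF(\xi_j),\qquad j\le n_m .
\end{equation}
By Lemma \ref{lem:dec}, polarization and the injectivity of $F$, these are orthonormal eigenfunctions of $-\Delta_m$. They span all eigenspaces with eigenvalue at most $F(1)5^m$. Complete them to an orthonormal eigenbasis. The remaining eigenvalues lie in $(F(1)5^m,8\cdot5^m]$, and so
\begin{equation}\label{eq:comparable}
\lambda_j^m\asymp\lambda_j,\qquad1\le j\le N_m .
\end{equation}
\emph{From now on all fields are defined by \eqref{eq:fields}, with these bases and a single sequence $(W_j)$.}

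Let $\Pi_m$ be the orthogonal projection onto the span of $\Phi_1,\dots,\Phi_{n_m}$, and let $\Pi_m^\perp=I-\Pi_m$. The second identity of Lemma \ref{lem:dec} says that $J_m^*\Phi_j=\kappa_0(\xi_j)\phi_j^m$ for $j\le n_m$. Consequently
\begin{equation}\label{eq:diag}
\langle J_m\phi_i^m,\Phi_j\rangle=\kappa_0(\xi_j)\delta_{ij}\quad(i\le N_m,\ j\le n_m),\qquad
\Pi_m\bar X_s^m=\sum_{j\le n_m}\kappa_s(\xi_j)\lambda_j^{-s}W_j\Phi_j .
\end{equation}

\section{Modulus of continuity of the FGFs}

In this section $s>\theta/2$. Put $h=s-\theta/2$ and
\[
\omega_n=\begin{cases}\sqrt n\,5^{-nh},&h<1-\theta,\\ n\,r^n,&h=1-\theta,\\ r^n,&h>1-\theta.\end{cases}
\]

\begin{thm}\label{thm:modulus}
The field $X_s$ is almost surely continuous, and $\EE\,o_n(X_s)\asymp\mom{o_n(X_s)}\asymp\omega_n$ as $n\to\infty$.
\end{thm}

We use four standard facts on centered Gaussian families \cite[Chapter 3]{LT}. For $N\ge2$ variables with standard deviations at most $a$, one has $\mom{\max|Z_i|}\le Ca\sqrt{\ln N}$. If $\mom{Z_i-Z_j}\ge a$ for $i\ne j$, then $\EE\max Z_i\ge ca\sqrt{\ln N}$ (Sudakov). A finite supremum of variables with standard deviations at most $a$ deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2a^2)}$ (concentration). Finally, a supremum of countably many absolute values that is finite with positive probability is integrable.

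\begin{lem}\label{lem:band}
Let $k\ge1$ and $n\ge0$.
\begin{enumerate}
\item If $f$ is a finite combination of eigenfunctions, then $o_n(f)\le Cr^{n-k}(\|f\|_\infty+5^{-k}\|\Delta f\|_\infty)$.
\item For $x,y$ in a common $n$-cell,
\[
\sum_{\lambda_j\le5^k}\Phi_j(x)^2\le C3^k,\qquad\sum_{\lambda_j\le5^k}(\Phi_j(x)-\Phi_j(y))^2\le Cr^{2(n-k)}3^k .
\]
\item If $Y=\sum_{\lambda_j\le5^k}c_jW_j\Phi_j$ with $|c_j|\le1$, then $\mom{\|Y\|_\infty}\le C\sqrt k\,3^{k/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim is trivial for $n\le k$. By \eqref{eq:harm}, $o_{l+1}(f)\le r\,o_l(f)+C5^{-l}\|\Delta f\|_\infty$. Iterating from $l=k$ proves the claim for $n>k$, because $r^{-l}5^{-l}=3^{-l}$.

The first sum in the second claim is at most $e\,p_{5^{-k}}(x,x)\le C3^k$. Hence, if $f$ is a combination of the $\Phi_j$ with $\lambda_j\le5^k$, both $\|f\|_\infty$ and $5^{-k}\|\Delta f\|_\infty$ are at most $C3^{k/2}\|f\|_{L^2}$. It follows that $o_n(f)\le Cr^{n-k}3^{k/2}\|f\|_{L^2}$, and duality bounds the second sum.

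Finally, $\|Y\|_\infty\le\max_{V_{3k}}|Y|+Cr^{2k}3^{k/2}\|Y\|_{L^2}$. The maximum involves at most $C27^k$ variables of variance at most $C3^k$. Also $r^{2k}3^{k/2}\le1$ and $\EE\|Y\|_{L^2}^2\le C3^k$. This proves the third claim.
\end{proof}

Let $I_1=\{j:\lambda_j\le5\}$ and $I_k=\{j:5^{k-1}<\lambda_j\le5^k\}$ for $k\ge2$. The fields $Y_k=\sum_{j\in I_k}\lambda_j^{-s}W_j\Phi_j$ are independent, and Lemma \ref{lem:band} gives
\begin{equation}\label{eq:block}
\mom{\|Y_k\|_\infty+5^{-k}\|\Delta Y_k\|_\infty}\le C\sqrt k\,5^{-kh}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
By \eqref{eq:block}, the series $X_s=\sum Y_k$ converges uniformly almost surely.

\emph{Upper bound.} If $h>1-\theta$, Lemma \ref{lem:band} and \eqref{eq:block} give
\begin{equation}\label{eq:lip}
\mom{\sup_nr^{-n}o_n(X_s)}\le C\sum_k\sqrt k\,r^{-k}5^{-kh}<\infty .
\end{equation}
If $h\le1-\theta$ and $x,y$ lie in a common $n$-cell, then
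\begin{equation}\label{eq:incr}
\EE(X_s(x)-X_s(y))^2\le C\sum_{k\le n}r^{2(n-k)}5^{-2kh}+C\sum_{k>n}5^{-2kh}\le C\omega_n^2/n .
\end{equation}
So the largest absolute increment $Z_l$ of $X_s$ along an edge of $G_l$ satisfies $\mom{Z_l}\le C\omega_l$. Approaching a point through vertices of nested cells gives $o_n(X_s)\le C\sum_{l\ge n}Z_l$, and the upper bound follows.

\emph{Lower bound.} Let $\eta_i=\Har_0\mathbf 1_{\{p_i\}}$. Let $f\in L^2$ and $g=(-\Delta)^{-1}f$. For $v\in\F$ we have $v-\sum v(p_i)\eta_i\in\F_0$ and $\E(g,\eta_i)=0$, so
\begin{equation}\label{eq:green}
\E(g,v)=\int fv\,d\mu-\sum_iv(p_i)\int f\eta_i\,d\mu .
\end{equation}
Taking $v=\Har_n\mathbf 1_{\{p_1\}}$ and summing over the two neighbors of $p_1$ in $G_n$, we get
\begin{equation}\label{eq:normal}
\tfrac23\,r^{-n}\sum_{q\sim p_1}g(q)=\int f\eta_1\,d\mu-\int f\,\Har_n\mathbf 1_{\{p_1\}}\,d\mu .
\end{equation}
Choose $j$ with $\int\Phi_j\eta_1\,d\mu\ne0$. Then \eqref{eq:normal} gives $o_n(\Phi_j)\ge cr^n$ for large $n$. Conditioning on $W_j$ and using Jensen's inequality, we obtain $\EE\,o_n(X_s)\ge cr^n$. This settles the case $h>1-\theta$.

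Now let $h\le1-\theta$. Take $f$ of the form $c_1+c_2\eta_1$ on $\mathfrak f_2(K)\cup\mathfrak f_3(K)$ and zero elsewhere, with $\int f\,d\mu=\int f\eta_1\,d\mu=1$. This is possible because $\eta_1$ is not constant on that set. By reflection symmetry, $\int f\eta_2\,d\mu=\int f\eta_3\,d\mu=0$. By symmetry and \eqref{eq:normal}, $g=\frac34r^n$ at both neighbors of $p_1$ in $G_n$, for all $n\ge1$.

Let $p\in V_i\setminus V_0$, and let $T_\pm$ be the two $i$-cells containing $p$, labeled consistently as $i$ increases. Let $S_\pm:K\to T_\pm$ be similarities sending $p_1$ to $p$. Define $g_{p,i}=\pm r^ig\circ S_\pm^{-1}$ on $T_\pm$, and $g_{p,i}=0$ elsewhere. When $\E(g_{p,i},v)$ is computed from \eqref{eq:energy} and \eqref{eq:green}, the two terms $v(p)$ cancel. Thus $g_{p,i}\in H^2$, with $-\Delta g_{p,i}=\pm3^if\circ S_\pm^{-1}$ on $T_\pm$ and $0$ elsewhere. Interpolating between $a=0$ and $a=2$ gives $\|g_{p,i}\|_{H^a}^2\le C3^i5^{i(a-2)}$ for $0\le a\le2$. Since $2s\pm\frac12\in[0,2]$, we have for $i\le l$
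\begin{equation}\label{eq:gram}
|\langle g_{p,i},g_{p,l}\rangle_{H^{2s}}|\le\|g_{p,i}\|_{H^{2s+1/2}}\|g_{p,l}\|_{H^{2s-1/2}}\le C5^{(i+l)(h-1+\theta)}5^{-(l-i)/4}.
\end{equation}

Put $k=n-2$ if $h<1-\theta$, and $k=\lfloor n/2\rfloor$ if $h=1-\theta$. For each $k$-cell $T$, let $p_T$ be the midpoint of one of its sides, and let $q_T$ be a neighbor of $p_T$ in $G_n$ on the $+$ side. Define
\[
\ell_T(v)=v(q_T)-v(p_T),\qquad u_T=\sum_{k<i<n}g_{p_T,i}.
\]
Then $\ell_T(u_T)=\frac34(n-k-1)r^n$, while $\ell_{T'}(u_T)=0$ for $T'\ne T$. By \eqref{eq:gram},
\[
\|u_T\|_{H^{2s}}\le C\sqrt{n-k-1}\;5^{n(h-1+\theta)} .
\]
The eigenfunction expansion of $u_T\in H^2$ converges uniformly. So the Cauchy--Schwarz inequality gives, for $T\ne T'$,
\[
\mom{\ell_T(X_s)-\ell_{T'}(X_s)}\ge\frac{(\ell_T-\ell_{T'})(u_T)}{\|u_T\|_{H^{2s}}}\ge c\sqrt{n-k-1}\;5^{-nh}.
\]
Sudakov's inequality for these $3^k$ variables yields $\EE\,o_n(X_s)\ge c\sqrt{k(n-k-1)}\,5^{-nh}\ge c\,\omega_n$.
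\end{proof}

\begin{remark}
Almost surely, $o_n(X_s)=O(\omega_n)$. This follows from \eqref{eq:lip} if $h>1-\theta$, and from \eqref{eq:incr}, concentration and the Borel--Cantelli lemma otherwise. Compared with \cite[Theorem 3.8 and Proposition 3.9]{BC}, the power of the logarithm drops from $3/2$ to $1$ at $s=1-\theta/2$, and the logarithm disappears for $1-\theta/2<s\le1$.
\end{remark}

\section{Convergence of the discrete fields}

\subsection{Preliminary lemmas on step functions}

\begin{lem}\label{lem:step}
If $\sigma<\theta$ and $u\in\ell_0(V_m)$, then $\|\Pi_m^\perp J_mu\|_{H^\sigma}^2\le C5^{-m(1-\sigma)}\E_m(u)$.
\end{lem}

\begin{proof}
Let $S=\sum_{\rm edges}(u(p)-u(q))^2=\frac32r^m\E_m(u)$. For $n\ge m$, let $v\in\F_0$ be the piecewise harmonic extension of $(J_mu)|_{V_{n+1}}$. On an $(n+1)$-cell contained in $C_p^m$, the vertex values of $v$ equal $u(p)$, except that the value at the midpoint of an edge $pq$ of $G_m$ may be $u(q)$. Each midpoint belongs to two $(n+1)$-cells. By the maximum principle and \eqref{eq:harm},
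\[
\|J_mu-v\|_{L^2}^2\le C3^{-n}S,\qquad\E(v)=\E_{n+1}(v)\le Cr^{-n}S .
\]
Therefore
\[
\|\Pi_n^\perp J_mu\|_{L^2}^2\le2\|J_mu-v\|_{L^2}^2+2\cdot5^{-n}\E(v)\le C3^{-n}S .
\]
Splitting the spectrum into the intervals $(5^n,5^{n+1}]$ gives $\|\Pi_m^\perp J_mu\|_{H^\sigma}^2\le CS\sum_{n\ge m}5^{n(\sigma-\theta)}$, which is the claim.
\end{proof}

\begin{lem}\label{lem:jump}
If $u\in\ell_0(V_m)$ is not zero, then $J_mu\notin H^\theta$.
\end{lem}

\begin{proof}
Choose an edge $pq$ with $u(p)\ne u(q)$. For $n>m$, let $T_n\subset C_p^m$ and $T_n'\subset C_q^m$ be the $n$-cells containing its midpoint, and let $f_n=3^n(\mathbf 1_{T_n}-\mathbf 1_{T_n'})$. Then $\|f_n\|_{L^2}^2=2\cdot3^n$, and $\|f_n\|_{H^{-1}}^2\le Cr^n$ by \eqref{eq:energy}. Interpolation gives $\|f_n\|_{H^{-\theta}}^2\le C3^{n(1-\theta)}r^{n\theta}=C$. We have $\langle f_n,v\rangle\to0$ for $v\in H^1$, hence for all $v\in H^\theta$ by density. But $\langle f_n,J_mu\rangle=u(p)-u(q)$ for every $n$.
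\end{proof}

\subsection{Convergence in Sobolev spaces}

We can now state the main theorem.

\begin{thm}\label{thm:sobolev}
Let $s\ge0$ and $\sigma\in\mathbb R$.
\begin{enumerate}
\item Suppose $\sigma<\min(2s-\theta,\theta)$. Put $\beta=2s-\theta-\sigma$ and $b=\min(1-\sigma,2\nu)$, where $\nu=1$ for $s\ne2/3$ and $\nu=2$ for $s=2/3$. Then, as $m\to\infty$,
\[
\W_{H^\sigma}(\bar X_s^m,X_s)^2\asymp\EE\|\bar X_s^m-X_s\|_{H^\sigma}^2\asymp
\begin{cases}5^{-m\beta},&\beta<b,\\ m\,5^{-mb},&\beta=b,\\ 5^{-mb},&\beta>b.\end{cases}
\]
In particular, $\bar X_s^m\to X_s$ in $H^\sigma$ almost surely and in law.
\item If $\sigma\ge2s-\theta$, then $X_s\notin H^\sigma$ almost surely. If $\sigma\ge\theta$, then $\bar X_s^m\notin H^\sigma$ almost surely, for every $m\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\sigma\ge2s-\theta$, then $\sum\lambda_j^{\sigma-2s}=\infty$, so $\sum\lambda_j^{\sigma-2s}W_j^2=\infty$ almost surely. Together with Lemma \ref{lem:jump}, this proves the second part.

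For the first part, set
\[
P_m=5^{-2\nu m}\,\Sigma_m(2\nu-\beta),\qquad Q_m=5^{-(1-\sigma)m}\,\Sigma_m(1-\sigma-\beta).
\]
Both numbers are at least $5^{-m\beta}$, and $P_m+Q_m$ has the order stated in the theorem. The proof rests on three estimates, valid for large $m$:
\begin{align}
\EE\|\Pi_m(\bar X_s^m-X_s)\|_{H^\sigma}^2&=\sum_{j\le n_m}(\kappa_s(\xi_j)-1)^2\lambda_j^{\sigma-2s}\asymp P_m,\label{eq:low}\\
\EE\|\Pi_m^\perp X_s\|_{H^\sigma}^2&\asymp5^{-m\beta},\label{eq:tail}\\
\EE\|\Pi_m^\perp\bar X_s^m\|_{H^\sigma}^2&=\sum_{j\le N_m}(\lambda_j^m)^{-2s}\|\Pi_m^\perp J_m\phi_j^m\|_{H^\sigma}^2\asymp Q_m.\label{eq:high}
\end{align}
Estimate \eqref{eq:low} follows from \eqref{eq:diag}, Lemma \ref{lem:kappa} and \eqref{eq:weyl}; for its lower bound, keep only the terms with $\xi_j\le\varepsilon$. Estimate \eqref{eq:tail} is a case of \eqref{eq:weyl}. The upper bound in \eqref{eq:high} follows from Lemma \ref{lem:step}, the identity $\E_m(\phi_j^m)=\lambda_j^m$, \eqref{eq:comparable} and \eqref{eq:weyl}.

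For the lower bound in \eqref{eq:high}, let $\xi_j\le\varepsilon$ and $f=\Pi_m^\perp J_m\phi_j^m$. Since $J_m$ is an isometry, \eqref{eq:diag} and \eqref{eq:kappalow} give
\[
\|f\|_{L^2}^2=1-\kappa_0(\xi_j)^2\ge c\,\xi_j .
\]
We claim that $\|f\|_{H^\sigma}^2\ge c5^{m\sigma}\xi_j$. For $\sigma\ge0$ this holds because $f$ only involves eigenvalues above $5^m$. For $\sigma<0$, choose $t\in(0,1)$ with $t\sigma+(1-t)\theta/2=0$. By interpolation and Lemma \ref{lem:step},
\[
c\,\xi_j\le\|f\|_{H^\sigma}^{2t}\|f\|_{H^{\theta/2}}^{2(1-t)}\le C\|f\|_{H^\sigma}^{2t}\big(5^{m\theta/2}\xi_j\big)^{1-t},
\]
which gives the claim. Summing over these $j$ with \eqref{eq:weyl} proves \eqref{eq:high}.

The three estimates imply $\EE\|\bar X_s^m-X_s\|_{H^\sigma}^2\le C(P_m+Q_m)$. This bound is summable in $m$, so the convergence is almost sure.

It remains to show that no coupling has an error of smaller order. Let $(Y,Z)$ be any coupling of $\bar X_s^m$ and $X_s$, and let $\delta=\mom{\|Y-Z\|_{H^\sigma}}$. For $j\le n_m$, the $j$-th coefficients of $Y$ and $Z$ have standard deviations $\kappa_s(\xi_j)\lambda_j^{-s}$ and $\lambda_j^{-s}$. The triangle inequality in $L^2(\PP)$, applied to each coefficient, gives
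\begin{equation}\label{eq:anycoupling}
\delta^2\ge\sum_{j\le n_m}(\kappa_s(\xi_j)-1)^2\lambda_j^{\sigma-2s}\ge cP_m\ge c5^{-m\beta}.
\end{equation}
Then \eqref{eq:high}, \eqref{eq:tail} and \eqref{eq:anycoupling} yield
\[
c\,Q_m^{1/2}\le\mom{\|\Pi_m^\perp Y\|_{H^\sigma}}\le\delta+\mom{\|\Pi_m^\perp Z\|_{H^\sigma}}\le\delta+C5^{-m\beta/2}\le C\delta .
\]
Hence $\delta^2\ge c(P_m+Q_m)$.
\end{proof}

\begin{remark}
If $\sigma<-1$ and $\beta>2$, the terms \eqref{eq:tail} and \eqref{eq:high} are $o(25^{-m})$. Dominated convergence in \eqref{eq:low} and \eqref{eq:anycoupling} then gives the exact constant:
\[
\lim_{m\to\infty}5^m\,\W_{H^\sigma}(\bar X_s^m,X_s)=\frac{|3s-2|}{60}\Big(\sum_j\lambda_j^{2+\sigma-2s}\Big)^{1/2}.
\]
\end{remark}

\subsection{Uniform convergence and convergence in H\"older spaces}

Let $C^\tau$ be the space of $\tau$-H\"older functions on $(K,d)$. We keep the notation $h$ and $\omega_m$ of Section 3.

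\begin{thm}\label{thm:uniform}
Let $s>\theta/2$ and $\tau_s=d_w\min(h,1-\theta)$. As $m\to\infty$,
\[
\W_{L^\infty}(\bar X_s^m,X_s)\asymp\mom{\|\bar X_s^m-X_s\|_\infty}\asymp\omega_m .
\]
For $0<\tau<\tau_s$ one has $\mom{\|\Har_mX_s^m-X_s\|_{C^\tau}}\le C2^{m\tau}\omega_m$, so $\Har_mX_s^m\to X_s$ in $C^\tau$ almost surely. For $\tau>\tau_s$, almost surely $X_s\notin C^\tau$.
\end{thm}

\begin{proof}
By \eqref{eq:basis} and Lemma \ref{lem:kappa}, there are numbers $c_j$ with $|c_j|\le C\xi_j$ such that, on $V_m$,
\[
X_s^m-X_s=\sum_{j\le n_m}c_j\lambda_j^{-s}W_j\Phi_j+\sum_{n_m<j\le N_m}(\lambda_j^m)^{-s}W_j\phi_j^m-\sum_{k>m}Y_k .
\]
Apply the third part of Lemma \ref{lem:band} to each block $I_k$ of the first sum. The second sum has variance at most $C5^{-2ms}a_m\le C5^{-2mh}$ at each vertex, since $\sum_j\phi_j^m(p)^2\le a_m$. The third sum is controlled by \eqref{eq:block}. Altogether,
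\[
\mom{\max_{V_m}|X_s^m-X_s|}\le C\sum_{k\le m}5^{k-m}\sqrt k\,5^{-kh}+C\sqrt m\,5^{-mh}\le C\omega_m .
\]
Both $\|\bar X_s^m-X_s\|_\infty$ and $\|\Har_mX_s^m-X_s\|_\infty$ are at most
\[
Z:=\max_{V_m}|X_s^m-X_s|+o_m(X_s),
\]
and $\mom Z\le C\omega_m$ by Theorem \ref{thm:modulus}. Conversely, any function that is almost everywhere constant on each $(m+1)$-cell is at $L^\infty$ distance at least $\frac12o_{m+1}(X_s)$ from $X_s$. So Theorem \ref{thm:modulus} gives the lower bound for every coupling.

Points at distance at most $2^{-n-1}$ lie in equal or intersecting $n$-cells. Hence $\|f\|_{C^\tau}\le C\|f\|_\infty+C\sup_n2^{n\tau}o_n(f)$. Let $f=\Har_mX_s^m-X_s$. Then $o_n(f)\le2Z$ for $n\le m$, while \eqref{eq:harm} gives $o_n(f)\le3r^{n-m}Z+o_n(X_s)$ for $n>m$. If $\tau<\tau_s$, then $2^\tau r<1$ and $2^{n\tau}\omega_n$ decays geometrically. Therefore
\[
\mom{\|f\|_{C^\tau}}\le C2^{m\tau}\mom Z+C\sum_{n>m}2^{n\tau}\omega_n\le C2^{m\tau}\omega_m .
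\]
Finally, if $X_s\in C^\tau$ with positive probability, then $\EE\|X_s\|_{C^\tau}<\infty$. Theorem \ref{thm:modulus} then forces $\omega_n\le C2^{-n\tau}$, so $\tau\le\tau_s$.
\end{proof}

\section{The log-correlated field}

In this section $s=\theta/2$, and we drop the index $s$. For $\gamma>0$ and a probability measure $\rho$ on $K$, define
\[
M_\gamma^m[\rho](dx)=\exp\Big(\gamma\bar X^m(x)-\frac{\gamma^2}2\EE\bar X^m(x)^2\Big)\rho(dx),\qquad M_\gamma^m=M_\gamma^m[\mu].
\]
Let $g_{m,1}\ge\dots\ge g_{m,N_m}$ be the variances of the variables $X^m(p)$, $p\in V_m\setminus V_0$, and put
\[
L_m=\max_{i\le N_m}\sqrt{2g_{m,i}\ln i}.
\]

\begin{thm}\label{thm:log}
The limits
\[
\bar v=\lim_{m\to\infty}\frac1m\sum_{\lambda_j\le5^m}\lambda_j^{-\theta},\qquad c_*=\lim_{m\to\infty}\frac{L_m}m
\]
exist in $(0,\infty)$. Put $\gamma_c=\sqrt{2\ln3/\bar v}$.
\begin{enumerate}
\item If $\gamma<\gamma_c$, the Gaussian multiplicative chaos $M_\gamma$ of $\gamma X$ with $\EE M_\gamma=\mu$ exists in the sense of \cite{Shamov}. Moreover, $\int f\,dM_\gamma^m\to\int f\,dM_\gamma$ in $L^1(\PP)$ for every $f\in C(K)$.
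\item If $\gamma>\gamma_c$, then $M_\gamma^m(K)\to0$ in probability.
\item Almost surely, $m^{-1}\max_{V_m}X^m\to c_*$. Furthermore $c_*\ge\gamma_c\bar v$.
\end{enumerate}
\end{thm}

\subsection{Covariance and uniform integrability}

We have no expansion of the covariance as a constant multiple of $\ln(1/d)$ plus a bounded term. It is replaced by a superadditivity property of the variance. Let
\[
U_m(x,y)=\frac1{\Gamma(\theta)}\int_{5^{-m}}^1t^{\theta-1}p_t(x,y)\,dt,\qquad v_m(x)=U_m(x,x).
\]
By \eqref{eq:heat}, $0\le v_{m+1}-v_m\le C$.

\begin{lem}\label{lem:cov}
Let $x,y\in K$ and $m\ge1$.
\begin{enumerate}
\item Let $p$ and $q$ be vertices of $m$-cells containing $x$ and $y$, respectively. Then $\EE X^m(p)X^m(q)$ and $U_m(x,y)$ both differ from $\sum_{j\le n_m}\lambda_j^{-\theta}\Phi_j(x)\Phi_j(y)$ by at most $C$.
\item With $k=\min(m,\lceil\log_2(1/d(x,y))\rceil)$, one has $U_m(x,y)\le\sqrt{v_k(x)v_k(y)}+C$.
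\item For every word $w$ of length $n$, one has $v_{n+m}(\mathfrak f_w(x))\ge v_n(\mathfrak f_w(x))+v_m(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:band} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:blockcov}
\sum_{j\in I_k}\lambda_j^{-\theta}|\Phi_j(x)\Phi_j(y)|\le C\qquad\text{for all }x,y,k.
\end{equation}
In $\EE X^m(p)X^m(q)=\sum_j(\lambda_j^m)^{-\theta}\phi_j^m(p)\phi_j^m(q)$, the indices $j>n_m$ contribute at most $C5^{-m\theta}a_m\le C$. The other terms equal $(1+O(\xi_j))\lambda_j^{-\theta}\Phi_j(p)\Phi_j(q)$. On the block $I_k$, dropping $O(\xi_j)$ costs at most $C5^{k-m}$ by \eqref{eq:blockcov}. Replacing $(p,q)$ by $(x,y)$ costs at most $Cr^{m-k}$ by Lemma \ref{lem:band}. These errors have a bounded sum over $k\le m$. Next,
\[
U_m(x,y)=\sum_j\chi_j\lambda_j^{-\theta}\Phi_j(x)\Phi_j(y),\qquad\chi_j=\frac1{\Gamma(\theta)}\int_{\xi_j}^{\lambda_j}t^{\theta-1}e^{-t}dt .
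\]
Here $|\chi_j-1|\le C(\xi_j^\theta+\lambda_j^{-1})$ for $j\le n_m$, and $\chi_j\le C/\xi_j$ for $j>n_m$. So \eqref{eq:blockcov} completes the proof of the first claim.

If $k<m$, then $5^{-k}\le d(x,y)^{d_w}$, and \eqref{eq:heat} gives $U_m(x,y)-U_k(x,y)\le C$. The second claim follows because $U_k$ is positive semidefinite.

By scaling, the Dirichlet heat kernel of the cell $\mathfrak f_w(K)$ at $(\mathfrak f_w(x),\mathfrak f_w(x))$ is $3^np_{5^nt}(x,x)$. By domain monotonicity, it is at most $p_t(\mathfrak f_w(x),\mathfrak f_w(x))$. Integrating against $t^{\theta-1}dt$ over $[5^{-n-m},5^{-n}]$ and using $5^\theta=3$ gives the third claim.
\end{proof}

Let $\A$ be a set of at least two words of length $n$. Let $\mu^\A$ be the image of the uniform Bernoulli measure on $\A^{\mathbb N}$ under the coding map $\pi:\A^{\mathbb N}\to K$. For $\A=\{1,2,3\}$ this is $\mu$. A ball of radius $2^{-ln}$ meets a bounded number of $ln$-cells, so
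\begin{equation}\label{eq:frostman}
\mu^\A(\{y:d(x,y)\le t\})\le Ct^{D},\qquad D=\frac{\ln|\A|}{n\ln2}.
\end{equation}

We need two results on Gaussian chaos. The first is Kahane's inequality (\cite{Kahane}, \cite[Theorem 2.1]{RV}). For a centered Gaussian field $Y$, a finite measure $\rho$ and $t>0$, it implies that $\EE(\int e^{Y-\EE Y^2/2}d\rho-t)_+$ does not decrease when the covariance of $Y$ increases pointwise.

The second is \cite[Theorem 1.1]{Ber}. Let $\zeta_m$ be the circle average at radius $2^{-m}$ of the planar Gaussian free field in a large disc containing $K$. We normalize it so that its covariance on $K$ is $-\ln\max(d(x,y),2^{-m})+O(1)$. If $\rho$ satisfies the bound \eqref{eq:frostman} and $a^2<2D$, then $\int e^{a\zeta_m-a^2\EE\zeta_m^2/2}d\rho$ converges in $L^1(\PP)$.

\begin{prop}\label{prop:UI}
There is a constant $\bar v_\A\ge n^{-1}\int v_n\,d\mu^\A$ such that $v_m/m\to\bar v_\A$ almost everywhere for $\mu^\A$. If $\gamma^2\bar v_\A<2n^{-1}\ln|\A|$, then the total masses $M_\gamma^m[\mu^\A](K)$, $m\ge1$, are uniformly integrable.
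\end{prop}

\begin{proof}
By Lemma \ref{lem:cov}, the functions $v_{ln}\circ\pi$, $l\ge1$, are superadditive over the shift of $\A^{\mathbb N}$, which is ergodic. Kingman's theorem \cite{Kingman} shows that $v_{ln}/(ln)$ converges almost everywhere to the constant $\sup_l(ln)^{-1}\int v_{ln}\,d\mu^\A$. The full sequence has the same limit because $0\le v_{m+1}-v_m\le C$.

Choose $u>\bar v_\A$ with $\gamma^2u<2n^{-1}\ln|\A|$, and put $a^2=\gamma^2u/\ln2<2D$. The closed sets
\[
E_R=\{x:v_k(x)\le uk+R\text{ for all }k\}
\]
increase to a set of full $\mu^\A$-measure as $R\to\infty$. For $x,y\in E_R$, Lemma \ref{lem:cov} gives
\[
\gamma^2\,\EE\bar X^m(x)\bar X^m(y)\le a^2\,\EE\zeta_m(x)\zeta_m(y)+C_R ,
\]
with $C_R>0$ independent of $m$. Apply Kahane's inequality on $E_R$, comparing with $a\zeta_m$ plus an independent normal variable of variance $C_R$. The masses of this comparison field are uniformly integrable by the result of \cite{Ber}. Hence so are the masses $M_\gamma^m[\mu^\A](E_R)$, for each $R$. The expected mass of $K\setminus E_R$ is $\mu^\A(K\setminus E_R)$, which tends to $0$ as $R\to\infty$ and does not depend on $m$. The result follows.
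\end{proof}

\subsection{Convergence of the chaos and of the maximum}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By Lemma \ref{lem:cov}, $\int v_m\,d\mu=\sum_{j\le n_m}\lambda_j^{-\theta}+O(1)$. Proposition \ref{prop:UI} and bounded convergence show that $\bar v$ exists and equals $\bar v_{\{1,2,3\}}$. It is positive and finite by \eqref{eq:weyl}.

\emph{Part 1.} We use Shamov's approximation theorem \cite[Theorem 25]{Shamov}. It applies to Gaussian fields built from one sequence $(W_j)$ through bounded operators $T_m,T:\ell^2\to L^2$. Assume that $T_m\to T$ strongly, that the covariance kernels converge in $L^2(\mu\otimes\mu)$, and that the total masses of the approximating chaos measures are uniformly integrable. The theorem asserts that the chaos of the limit field exists with expectation $\mu$, and that integrals of any $f\in L^1(\mu)$ converge in $L^1(\PP)$.

Here $Te_j=\gamma\lambda_j^{-s}\Phi_j$, and $T_me_j=\gamma(\lambda_j^m)^{-s}J_m\phi_j^m$ for $j\le N_m$, with $T_me_j=0$ otherwise. For fixed $j$ we have $\lambda_j^m\to\lambda_j$. Also $J_m\phi_j^m\to\Phi_j$ in $L^2$, since these are unit vectors with inner product $\kappa_0(\xi_j)\to1$. The $T_m$ are uniformly bounded, so $T_m\to T$ strongly. The covariance kernels are the orthogonal sums $\sum_jT_me_j\otimes T_me_j$. Each term converges, and the $j$-th term has norm at most $C/j$ by \eqref{eq:comparable}. So the kernels converge in $L^2(\mu\otimes\mu)$. Uniform integrability for $\gamma<\gamma_c$ is Proposition \ref{prop:UI}.

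\emph{Part 2.} Let $0<u<\bar v$, and let $O_m$ be the union of the Voronoi cells $C_p^m$ with $\EE X^m(p)^2\ge um$. Lemma \ref{lem:cov} and Proposition \ref{prop:UI} give $\mu(O_m)\to1$. Hence $\EE M_\gamma^m(K\setminus O_m)\to0$. For $0<t<1$, subadditivity of $y\mapsto y^t$ gives
\[
\EE\,M_\gamma^m(O_m)^t\le a_m^{1-t}\exp\big(-\tfrac12\gamma^2t(1-t)um\big).
\]
This tends to $0$ if $t\gamma^2u>2\ln3$, which can be arranged when $\gamma>\gamma_c$.

\emph{Part 3.} Write $X_*^m=\max_{V_m}X^m$. Since $\mu(O_m)\to1$ for each $u<\bar v$, we have $\liminf L_m/m\ge\sqrt{2\bar v\ln3}=\gamma_c\bar v$. Since $g_{m,1}\le Cm$, we have $L_m\le Cm$, and concentration gives
\begin{equation}\label{eq:conc}
\PP(|X_*^m-\EE X_*^m|>\varepsilon m)\le2e^{-c\varepsilon^2m},\qquad\varepsilon>0 .
\end{equation}
A union bound yields
\[
\PP\big(X_*^m>(1+\varepsilon)L_m+\varepsilon m\big)\le e^{-c\varepsilon^2m}\sum_{i\ge1}i^{-(1+\varepsilon)^2}\longrightarrow0 .
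\]
Together with \eqref{eq:conc}, this shows that
\begin{equation}\label{eq:maxup}
\EE X_*^m\le L_m+o(m).
\end{equation}

For the lower bound, fix a large $n$ and let $i$ attain the maximum in $L_n$. Both $g_{n,i}$ and $\ln i$ are then of order $n$. Take $i$ vertices of $V_n$ with the largest variances, and let $\A$ be the set of words of the $n$-cells containing at least one of them. Then $|\A|\ge i/3$, and $v_n\ge g_{n,i}-C$ on these cells by Lemma \ref{lem:cov}. Thus $\bar v_\A\ge(g_{n,i}-C)/n>0$, and
\[
t_n^2:=\frac{2\bar v_\A\ln|\A|}n\ge\frac{L_n^2-Cn}{n^2},
\]
with $C$ independent of $n$.

Let $t<t_n$, and choose $\gamma>0$ with $t<\gamma\bar v_\A<t_n$. By Proposition \ref{prop:UI}, the variables $Z_m=M_\gamma^m[\mu^\A](K)$ are uniformly integrable, and they have mean one. Weighting $\PP$ by the density of $M_\gamma^m[\mu^\A]$ at $x$ turns $\bar X^m(x)$ into a normal variable with mean $\gamma\bar v_\A m+o(m)$ and variance $O(m)$, for $\mu^\A$-almost every $x$. By bounded convergence,
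\[
\EE\big[Z_m;\,X_*^m\le tm\big]\le\int\EE\Big[e^{\gamma\bar X^m(x)-\gamma^2\EE\bar X^m(x)^2/2};\,\bar X^m(x)\le tm\Big]\mu^\A(dx)\longrightarrow0 .
\]
Hence $\EE[Z_m;X_*^m>tm]\to1$, and uniform integrability forces $\liminf\PP(X_*^m>tm)>0$. By \eqref{eq:conc}, $\liminf\EE X_*^m/m\ge t$. Letting $t\uparrow t_n$ and then varying $n$, we obtain
\[
\liminf_{m\to\infty}\frac{\EE X_*^m}m\ge\limsup_{n\to\infty}\frac{L_n}n .
\]
With \eqref{eq:maxup}, this shows that $L_m/m$ and $\EE X_*^m/m$ converge to the same limit $c_*$. Almost sure convergence follows from \eqref{eq:conc} and the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
We do not treat $\gamma=\gamma_c$ or the lower order terms of the maximum, and we do not decide whether the inequality $c_*\ge\gamma_c\bar v$ is strict.
\end{remark}

\end{document}
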